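# Percolation of words in one dimension: the critical gap lies between 4 and 20

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every infinite binary word has probability zero of embedding in a fair coin-tossing sequence with gaps at most 3. We also prove that one fair coin-tossing sequence embeds in an independent one with gaps at most 20, with probability greater than $1-10^{-5}$. Previously, impossibility was known for gap 2, and possibility for an unspecified large gap. The proofs need no computer assistance.

## 1. Introduction

Let $X=(X_i)_{i\ge1}$ and $Y=(Y_i)_{i\ge1}$ be independent sequences of independent fair bits. An *$M$-embedding* of a finite or infinite binary word $W=(w_1,w_2,\dots)$ is a sequence $0=m_0<m_1<\cdots$ with $m_k-m_{k-1}\le M$ and $Y_{m_k}=w_k$ for all $k\ge1$. If one exists, $W$ is *$M$-seen*. Put
$$\theta_M(W)=P(W\text{ is $M$-seen in }Y).$$

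Grimmett, Liggett and Richthammer [GLR] asked whether a given infinite word, or the random word $X$, can be $M$-seen with positive probability. Define
$$M_{\rm word}=\min\{M:\theta_M(W)>0\text{ for some infinite }W\},\qquad M_{\rm rand}=\min\{M:E\,\theta_M(X)>0\}.$$

### Previous results

The main theorem of [GLR] shows that, for $M=2$, the alternating word is the easiest word of each length to see. Consequently $\theta_2$ decays exponentially in the length, uniformly over words, and $M_{\rm word}\ge3$. Peled found another proof of this consequence (see [Gr]). The finite problem with gap 2 was also studied in [Go, MM]. For $M\ge3$, the upper bounds of [GLR] cover special words, such as periodic and two-block words.

Basu and Sly [BS] and Gács [Ga] independently proved $M_{\rm rand}<\infty$, and both report independent work of Sidoravicius. Neither paper gives a numerical bound. Recent work of de Carvalho and Gomes [CG] concerns unbounded gaps. To my knowledge, the best known bounds were therefore
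$$3\le M_{\rm word}\le M_{\rm rand}<\infty .$$

### New results

**Theorem 1.** There are constants $C,c>0$ such that $\theta_3(W)\le Ce^{-cn}$ for every $n$ and every word $W$ of length $n$. In particular, $\theta_3(W)=0$ for every infinite word $W$.

**Theorem 2.** We have
$$P(X\text{ is $20$-seen in }Y)\ge 1-1.1\cdot2^{-17}>1-10^{-5}.$$
Moreover $E[\theta_{20}(X)^{-15}]\le4$, so almost every infinite word is 20-seen with positive probability.

Together these give
$$\boxed{4\le M_{\rm word}\le M_{\rm rand}\le20.}$$
The exact values are not determined here.

### Methods and credit

Theorem 1 compares the speeds of a left edge and a right edge, a classical idea in oriented percolation [D]. A potential function makes the comparison uniform over words.

Theorem 2 uses renormalization. Joining paths that must cross is standard [D]. The picture of long obstacles crossed at suitable holes comes from [Ga]. From [BS] I take the idea of measuring an obstacle by its conditional crossing probability, proving a power-law tail for that probability, and making many independent attempts to cross.

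In [BS] the tail estimate is carried through the scales by a long induction. The main new ingredient here is Lemma 5, which deduces it from a single survival estimate by a stopping-time argument.

Besides standard concentration inequalities, we use the following case of Finner's generalized Hölder inequality [F].

**Finner's inequality.** Let each of the events $E_1,\dots,E_T$ be determined by a specified subfamily of a family of independent random variables. Suppose each variable belongs to at most $r$ of the subfamilies, and $P(E_t)\ge\rho$ for all $t$. Then
$$P(\text{no }E_t\text{ occurs})\le(1-\rho)^{T/r}. \tag{1}$$

## 2. Proof of Theorem 1

Fix $W=(w_1,\dots,w_n)$ and put $w_0=Y_0=w_1$. Step $k\in\{1,\dots,n\}$ has *type S* if $w_k=w_{k-1}$, and *type D* otherwise. Let $n_S$ count the steps of type S, and let $n_{DD}$ count the pairs of consecutive steps both of type D. Since step 1 has type S,
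$$n\le 2n_S+n_{DD}. \tag{2}$$

We construct $L_k$ and $R_k$ such that every 3-embedding of $(w_1,\dots,w_k)$ satisfies $L_k\le m_k\le R_k$.

### 2.1 The left edge

Write $\nu_a(t)=\min\{j>t:Y_j=a\}$. Set $L_0=0$. With $a=w_k$, define $L_k$ as follows.

1. If step $k$ has type S, iterate $\nu_a$ starting from $L_{k-1}$ until an iteration advances by at most 3. Let $L_k$ be the position then reached.
2. If steps $k-1,k$ have types S, D, let $L_k=\nu_a(L_{k-1})$.
3. If both have type D, let $T=\nu_a(L_{k-1})$. Put $L_k=T$ if $T-L_{k-1}\le5$, and $L_k=\nu_a(\nu_{1-a}(T))$ otherwise.

Each $L_k$ is a stopping time, and $Y_{L_k}=w_k$.

We check $m_k\ge L_k$ by induction. In case 1, both $m_{k-1}$ and $m_k$ belong to the orbit of $L_{k-1}$ under $\nu_a$, and the iteration arriving at $m_k$ advances by at most 3. Case 2 and the first alternative of case 3 are immediate.

In the remaining alternative, $Y_{T-6},\dots,Y_{T-1}$ all differ from $a$, and $m_k\ge T$. If $m_{k-1}<T$, then $m_{k-2}\in[T-6,T-2]$, contradicting $w_{k-2}=a$. Also $m_{k-1}\ne T$, since $Y_T=a$. Hence $m_{k-1}\ge\nu_{1-a}(T)$, which gives $m_k\ge L_k$.

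The increments of $L$ are independent and have uniformly bounded second moments. Their means in the three cases are $2\cdot\frac87$ (by Wald's identity), $2$, and $2+\frac4{32}$. Thus
$$EL_n=2n+\tfrac27n_S+\tfrac18n_{DD}. \tag{3}$$

### 2.2 The right edge

After step $k$ we keep the bound $R=R_k$, the last inspected position $F=F_k\ge R$, and one of nine states $Z_k$. With $a=w_k$, the state records the following information.

- $A_1$: $F=R$ and $Y_R=a$.
- $A_2$: $F=R$ and $Y_{R-1}=Y_R=a$.
- $B_i$ $(1\le i\le5)$: $F=R+i$, and none of $Y_{R+1},\dots,Y_F$ equals $a$.
- $C_i$ $(i=1,2)$: $F=R+i$, and all of $Y_{R-1},\dots,Y_F$ equal $a$.

Start with $R_0=F_0=0$ in state $A_1$. Given the next letter $a'$, inspect $Y$ up to $F'=\max(F,R+3)$. If $a'$ occurs in $(R,R+3]$, let $R'$ be its last position there. Otherwise set

- $R'=R$ for a step of type S;
- $R'=R-1$ for a step of type D from $A_1$;
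- $R'=R-2$ for a step of type D from $A_2$, $C_1$ or $C_2$.

A step of type D from $B_i$ always finds $a'$. In every case $a'$ does not occur in $(R',R+3]$, so $m_k\le R_k$ by induction.

The new state is $B_{F'-R'}$ if $R'<R+3$, and $C_{F'-R'}$ if $R'=R+3<F'$. If $R'=R+3=F'$, it is $A_2$ when $Y_{R+2}=a'$ and $A_1$ otherwise.

The newly inspected letters are independent fair bits. This gives the transition kernels $P_S,P_D$ below, where $\mu=\frac14(A_1+A_2+B_1)$.

| State | $F'-F$ | $P_S$ | $P_D$ |
|---|---|---|---|
| $A_1$ | 3 | $\mu+\frac18(B_2+B_3)$ | $\mu+\frac18(B_2+B_4)$ |
| $A_2$ | 3 | $\mu+\frac18(B_2+B_3)$ | $\mu+\frac18(B_2+B_5)$ |
| $B_1$ | 2 | $\mu+\frac14B_3$ | $\mu+\frac14B_2$ |
| $B_2$ | 1 | $\frac12(A_1+B_3)$ | $\frac12(A_2+B_1)$ |
| $B_3$ | 0 | $B_3$ | $A_2$ |
| $B_4$ | 0 | $B_4$ | $C_1$ |
| $B_5$ | 0 | $B_5$ | $C_2$ |
| $C_1$ | 2 | $\mu+\frac14B_2$ | $\mu+\frac14B_5$ |
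| $C_2$ | 1 | $\frac12(A_2+B_1)$ | $\frac12(A_1+B_5)$ |

Let $g=100(F'-F-2)$, a function of the state. The next table defines four functions $H_0,\dots,H_3$. It also lists their images under the kernels, rounded down.

| | $A_1$ | $A_2$ | $B_1$ | $B_2$ | $B_3$ | $B_4$ | $B_5$ | $C_1$ | $C_2$ |
|---|--:|--:|--:|--:|--:|--:|--:|--:|--:|
| $g$ | 100 | 100 | 0 | −100 | −200 | −200 | −200 | 0 | −100 |
| $H_0$ | 0 | 0 | 107 | 233 | 425 | 515 | 600 | 90 | 172 |
| $H_1$ | 20 | 30 | 85 | 153 | 200 | 290 | 372 | 176 | 400 |
| $H_2$ | 1 | 11 | 78 | 165 | 242 | 388 | 612 | 138 | 308 |
| $H_3$ | 3 | 31 | 75 | 156 | 223 | 350 | 520 | 187 | 418 |
| $P_DH_0$ | 120 | 130 | 85 | 53 | 0 | 90 | 172 | 176 | 300 |
| $P_DH_1$ | 89 | 99 | 72 | 57 | 30 | 176 | 400 | 126 | 196 |
| $P_DH_2$ | 91 | 119 | 63 | 44 | 11 | 138 | 308 | 175 | 306 |
| $P_DH_3$ | 90 | 111 | 66 | 53 | 31 | 187 | 418 | 157 | 261 |
| $P_SH_0$ | 109 | 109 | 133 | 212 | 425 | 515 | 600 | 85 | 53 |
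| $P_SH_1$ | 77 | 77 | 83 | 110 | 200 | 290 | 372 | 72 | 57 |
| $P_SH_2$ | 73 | 73 | 83 | 121 | 242 | 388 | 612 | 63 | 44 |
| $P_SH_3$ | 74 | 74 | 83 | 113 | 223 | 350 | 520 | 66 | 53 |

In every column,
$$\begin{aligned}
g+H_0&\le P_SH_i+28\quad(0\le i\le3),\\
g+H_1&\le P_DH_0,\\
g+H_2&\le P_DH_1+12,\\
g+H_3&\le P_DH_2+12,\\
g+H_2&\le P_DH_3+12.
\end{aligned} \tag{4}$$

Define deterministic labels backwards from $i_n=0$. If step $k$ has type S, put $i_{k-1}=0$ and $\kappa_k=28$. If it has type D, put $i_{k-1}=1,2,3,2$ according as $i_k=0,1,2,3$. In that case put $\kappa_k=0$ if $i_k=0$, and $\kappa_k=12$ otherwise.

We have $i_k\ne0$ exactly when $k<n$ and step $k+1$ has type D. Hence $\sum_k\kappa_k=28n_S+12n_{DD}$. By (4),
$$100(F_k-2k)-H_{i_k}(Z_k)-\sum_{j\le k}\kappa_j$$
is a supermartingale with uniformly bounded increments.

### 2.3 Comparison

Put $\lambda=2n+0.28\,n_S+0.12\,n_{DD}$. By Azuma's inequality, $P(F_n\ge\lambda+n/800)$ is exponentially small, uniformly in $W$.

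By (2) and (3),
$$EL_n\ge\lambda+\frac{n_S+n_{DD}}{200}\ge\lambda+\frac n{400}.$$
The lower-tail Chernoff bound for independent nonnegative variables with bounded second moments shows that $P(L_n\le\lambda+n/800)$ is also exponentially small, uniformly in $W$.

If $W$ is 3-seen, then $L_n\le R_n\le F_n$, so one of these two events occurs. This proves Theorem 1. ∎

## 3. A planar model for gap 20

Cut $Y$ into consecutive *cells*. A cell ends as soon as it contains both letters or has length 19. A cell is constant with probability $2^{-18}$. A nonconstant cell ends in $01$ or $10$.

Group the cells into consecutive *blocks*. If the next cell is constant, it forms a block by itself. Otherwise it forms a block together with the following cell.

A block is *flexible* if it has two cells of total length at most 19. It is a *gate* if its last cell is constant. No gate is flexible. Attach two sets to block $j$:

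- $\Delta_j=\{1,2\}$ if the block is flexible, and otherwise $\Delta_j=\{\text{its number of cells}\}$;
- $\Lambda_j$ is the set of letters in its last cell.

The pairs $(\Delta_j,\Lambda_j)$ are iid, and we identify blocks with these pairs. Note that $\Lambda_j=\{0,1\}$ except at gates. We have
$$p:=P(\text{gate})\le2^{-17},\qquad q:=P(\text{not flexible})=18\cdot2^{-17}. \tag{5}$$
Indeed, before truncation a cell has length $1+G$, where $G$ is geometric on $\{1,2,\dots\}$ with parameter $\frac12$. So $q$ is the probability of fewer than two successes in 17 fair trials.

Extend $X$ and the blocks to independent iid sequences indexed by $\mathbb Z$. An *open path* is an integer sequence $(x_j)$, indexed by an interval, each of whose steps satisfies
$$x_j-x_{j-1}\in\Delta_j,\qquad X_{x_j}\in\Lambda_j .$$
We call $j$ the *time* and $x_j$ the *position*. Open paths have three basic properties.

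**Embedding.** An open path from $(0,0)$ to $(j,x)$ gives a 20-embedding of $X_1\dots X_x$. To construct it, place one letter in each cell, except that the first cell of a flexible block is skipped when the path advances by 1 there. Each letter can be matched in one of the last two positions of its cell. The right ends of successive used cells, starting from 0, differ by between 2 and 19. Hence all gaps lie between 1 and 20.

**Locality.** Whether a path from $(j,x)$ to $(j',x')$ is open depends only on the blocks in $(j,j']$ and the letters of $X$ in $(x,x']$. In particular, given the blocks, the least position reachable from the origin at a given time is a stopping time for $X$.

**Planarity.** The difference of two open paths changes by at most 1 per step. They therefore cannot exchange order without meeting. Where they meet, we may switch from one to the other.

### Scales

Define
$$h_0=2^{15},\qquad \ell_m=2^{m+4}h_m,\qquad N_m=2^{m+11},\qquad h_{m+1}=32N_m\ell_m .$$
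Then $\ell_0=2^{19}$ and $b_m:=\ell_{m+1}/\ell_m=2^{2m+21}$.

An *$m$-track* is a real function $f$ on an integer interval such that
$$|f(j)-f(j-1)-\tfrac32|\le2^{-m-1}.$$
It is *followed* if some open path on that interval satisfies $|x_j-f(j)|\le h_m$ throughout.

Let $\varepsilon_m$ be the supremum of $P(f\text{ is not followed})$ over deterministic $m$-tracks on intervals of length $2\ell_m$. Let $\delta_m$ be the probability that no open path from the origin reaches time $\ell_m$. We will prove that
$$\varepsilon_m\le2^{-92-8m},\qquad \delta_m\le1.1\cdot2^{-17}\qquad\text{for all }m\ge0. \tag{6}$$

## 4. The first scale

Let $j_1<j_2<\cdots$ be the gates at positive times, and put $j_0=0$. Let $d_i$ be the number of flexible blocks strictly between $j_{i-1}$ and $j_i$. The $d_i$ are iid geometric, with
$$P(d_i=d)\le\frac{p}{p+1-q}\le\bar p:=1.001\cdot2^{-17}\qquad(d\ge0).$$

Let $\mathcal G$ be the event that blocks $1,\dots,2^{20}$ include at most 100 gates and at most 1000 nonflexible blocks. The expected numbers are at most 8 and 144, so
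$$P(\mathcal G^c)\le(8e/100)^{100}+(144e/1000)^{1000}<2^{-200}.$$

**Lemma 3.** $\delta_0\le1.03\cdot2^{-17}$.

*Proof.* Let $D_i$ be the event that an open path from the origin reaches time $j_{i-1}$, but none reaches time $j_i$. Condition on the blocks.

Start from the least reachable position at time $j_{i-1}$. There are $d_i+1$ candidate positions at time $j_i$, each requiring only that one fresh letter match the gate. Hence
$$P(D_i\mid\text{blocks})\le2^{-(d_i+1)}.$$
In particular, $P(D_1)\le\bar p$.

For $i\ge2$, we may instead start from the least reachable position at time $j_{i-2}$. Try each of the $d_{i-1}+1$ candidates at time $j_{i-1}$, and continue to time $j_i$ using one fixed sequence of permitted advances. Each attempt succeeds with probability $\frac14$, and each letter is used by at most two attempts. By (1),
$$P(D_i\mid\text{blocks})\le(3/4)^{(d_{i-1}+1)/2}.$$
Taking the geometric mean of the two bounds gives
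$$P(D_i)\le\bar p^{\,2}\sum_{a\ge1}2^{-a/2}\sum_{a\ge1}(3/4)^{a/4}\le33\bar p^{\,2}.$$
Therefore $\delta_0\le\bar p+3300\bar p^{\,2}+P(\mathcal G^c)\le1.03\cdot2^{-17}$. ∎

**Lemma 4.** $\varepsilon_0\le2^{-92}$.

*Proof.* By stationarity, consider a 0-track $f$ on $[0,2^{20}]$. Condition on blocks in $\mathcal G$. Let $j_1,\dots,j_k$ be the gates in $(0,2^{20}]$, and put $a_i=\min(\lfloor d_i/2\rfloor,5)$.

*Step 1: a reference sequence.* Set $x_0=\lfloor f(0)\rfloor$ and choose advances as follows.

- At a nonflexible block, use its only permitted advance.
- For each $i\le k$, select $2a_i$ flexible blocks between $j_{i-1}$ and $j_i$. Advance by 1 at half of them and by 2 at the other half.
- At every other block $j$, advance by $\lfloor f(j)\rfloor-\lfloor f(j-1)\rfloor\in\{1,2\}$.

Each block of the first two kinds changes $x_j-\lfloor f(j)\rfloor$ by at most 1. So $|x_j-f(j)|\le2001$ throughout.

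*Step 2: shifted attempts.* For integers $-30000\le t<30000$, let $E_t$ be the event that some open path $y$ on $[0,2^{20}]$ has *offset* $y_j-x_j-t\in\{0,\dots,5\}$ at all times. Each $E_t$ implies that $f$ is followed, since $32006<h_0$. We claim that
$$P(E_t\mid\text{blocks})\ge\rho:=\prod_{i=1}^k\bigl(1-2^{-1-a_i}\bigr).$$

Start with offset 0. Between $j_{i-1}$ and $j_i$, the selected blocks let us change the offset monotonically by up to $a_i$ in either direction. This offers at least $a_i+1$ allowed offsets at gate $j_i$. Inspect the corresponding letters in increasing order and stop at the first match. No letter beyond the chosen position has then been inspected, so the next gate uses fresh letters. This proves the claim.

*Step 3: overlap between attempts.* For $1\le r\le15$, let $k_r$ be the number of gates in $J_r=((r-1)2^{16},(r+1)2^{16}]$. Put $K=\max_rk_r$. If $K=0$, every $E_t$ occurs, so suppose $K\ge1$.

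The event $E_t$ uses only the letters at positions $x_{j_i}+t+\{0,\dots,5\}$. The gates through which a given letter can be used have $x_{j_i}$ in an interval of 60005 integers. Since $x$ is strictly increasing, these gates lie in a single $J_r$. Thus each letter is used by at most $6K$ attempts.

By (1), the conditional probability that $f$ is not followed is at most $\exp(-10^4\rho/K)$. Applying $u^{13}e^{-u}\le(13/e)^{13}$ twice gives
$$\exp(-10^4\rho/K)\le\left(\frac{(13/e)^2}{10^4}\right)^{13}\rho^{-13}e^K\le2^{-113}\sum_{r=1}^{15}\rho^{-13}e^{k_r}. \tag{7}$$
Here we used $(13/e)^2/10^4<1/430$ and $430^{13}>2^{113}$.

*Step 4: averaging over the blocks.* We now drop the conditioning and show that $E[\rho^{-13}e^{k_r}]\le2^{16}$. Put
$$u_d=\bigl(1-2^{-1-\lfloor d/2\rfloor}\bigr)^{-13}\qquad(0\le d\le10).$$
Then $u_{10}<1.228$ and
$$u_0+\dots+u_9<2(8192+43+6+3+2)<16500.$$
Let $\gamma=4.2\cdot2^{-17}$ and $V(d)=1+\gamma\sum_{c=d}^9u_c$. Thus $V(10)=1$ and $1\le V\le1.53$.

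Read the blocks in order. Keep as state $d$ the number of flexible blocks since the last gate (or since time 0), capped at 10. Put $z_j=e$ for $j\in J_r$ and $z_j=1$ otherwise. Give block $j$ weight $z_ju_d$ if it is a gate met in state $d$, and weight 1 otherwise. The product of all the weights is $\rho^{-13}e^{k_r}$.

Consider the conditional expectation of the next weight times $V(\text{next state})$. From a state $d<10$, it is at most
$$V(d)-(1-q)\gamma u_d+1.53\,e\,p\,u_d\le V(d).$$
From state 10, it is at most $1+2^{-17}(1.88z_j-1)$. There are $2^{20}$ blocks, of which $2^{17}$ lie in $J_r$. Therefore
$$E[\rho^{-13}e^{k_r}]\le1.53\exp\bigl(7\cdot0.88+1.88e-1\bigr)<1.53\,e^{10.28}<2^{16}.$$

By (7), $\varepsilon_0\le15\cdot2^{16}\cdot2^{-113}+2^{-200}<2^{-92}$. ∎

## 5. Survival implies a negative moment

**Lemma 5.** Let $\xi_1,\xi_2,\dots$ be iid symbols from a finite alphabet. Let $s$ map finite words to $(0,1]$, with $s(\emptyset)=1$ and $s(a)\ge\frac12$ for each single symbol $a$. Suppose that
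$$0.999\,s(u)s(v)\le s(uv)\le s(u)\qquad\text{for all words }u,v. \tag{8}$$
Put $S_n=s(\xi_1\dots\xi_n)$. If $E(1-S_n)\le1.1\cdot2^{-17}$, then
$$E S_n^{-15}\le4,\qquad\text{and}\qquad E[(1-S_n)^N]\le2^{39}N^{-15}\quad\text{for all }N\ge1. \tag{9}$$

*Proof.* Let $Q=ES_n^{-15}$, which is finite. Let $\tau$ be the first index with $S_\tau<0.99$. On $\{\tau\le n\}$, (8) gives $S_\tau\in[0.494,0.99]$. On this interval
$$u^{-15}\le78000\,(1-u).$$
By convexity it suffices to check the endpoints, where $0.494^{-15}<39300$ and $0.99^{-15}<1.17$.

On $\{\tau\le n\}$ we also have $S_n\ge0.999\,S_\tau\,s(\xi_{\tau+1}\dots\xi_n)$. The symbols after $\tau$ are fresh, and $ES_t^{-15}\le Q$ for $t\le n$ by monotonicity. Hence
$$\begin{aligned}
Q&\le0.99^{-15}+0.999^{-15}\,E[S_\tau^{-15};\tau\le n]\;Q\\
&\le1.17+80000\,E(1-S_n)\;Q\\
&\le1.17+0.7\,Q .
\end{aligned}$$
So $Q\le4$. Finally,
$$(1-u)^N\le e^{-Nu}\le\Bigl(\frac{15}{eNu}\Bigr)^{15}\le2^{37}N^{-15}u^{-15},$$
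which gives the second bound. ∎

We apply the lemma to two functions.

**Crossing given blocks.** For a word $\beta$ of $n$ blocks, let $s_1(\beta)$ be the probability that an open path from the origin reaches time $n$, given that the first $n$ blocks are $\beta$.

This is nonincreasing under extension of $\beta$, and is at least $\frac12$ for one block. Restarting at the least reachable position gives $s_1(\beta\beta')\ge s_1(\beta)s_1(\beta')$.

**Crossing given letters.** For a binary word $u$ of length $n$, let $s_2(u)$ be the probability that an open path from the origin ends at position $n-1$ or $n$, given $X_1\dots X_n=u$.

This equals 1 for $n\le1$. It is nonincreasing under extension, because a path cannot jump over two consecutive positions. The first time at which $n-1$ or $n$ is reachable is a stopping time for the blocks. If $n$ is not reachable then, the next block is flexible with probability $1-q>0.999$, and in that case it allows a step to $n$. Restarting at position $n$ with fresh blocks proves (8).

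A path reaching time $n$ reaches a position at least $n$. Thus, for both functions,
$$E(1-S_n)\le\delta_m\qquad\text{whenever }n\le\ell_m. \tag{10}$$

## 6. Renormalization

### 6.1 Joining paths

Fix $m$, and abbreviate $h_m,\ell_m,N_m,b_m$ to $h,\ell,N,b$. Let $f$ be an $(m+1)$-track on $\mathbb Z$. Its increments lie in $[\frac54,\frac74]$. The *height* of a point $(j,x)$ is $x-f(j)$.

For $i\in\mathbb Z$ and $c\in2h\mathbb Z$, the *tent* $(i,c)$ is the function
$$j\mapsto f(j)+c+4h\Bigl(1-\frac{|j-i\ell|}{\ell}\Bigr),\qquad |j-i\ell|\le\ell.$$
Since $4h/\ell=2^{-m-2}$, each tent is an $m$-track on an interval of length $2\ell$.

**Lemma 6.** Let $a<a'$, and suppose the tents $(i,c)$, $a\le i\le a'$, are all followed.

1. There is an open path on $[a\ell,a'\ell]$ with all heights in $[c-h,c+5h]$.
2. Suppose an open path $\pi$ on $[a\ell,(a+1)\ell]$ starts at a height in $[c+h,c+3h]$. Then the path in part 1 can be chosen to start where $\pi$ starts.
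3. Suppose instead that an open path $\pi$ on $[(a'-1)\ell,a'\ell]$ ends at a height in $[c+h,c+3h]$. Then the path in part 1 can be chosen to end where $\pi$ ends.

*Proof.* Let $y^i$ follow tent $(i,c)$. Its heights lie in $[c-h,c+5h]$. They are at least $c+3h$ at time $i\ell$ and at most $c+h$ at times $(i\pm1)\ell$. By planarity, $y^i$ and $y^{i+1}$ meet at some time $t_i\in[i\ell,(i+1)\ell]$. Switching at these times proves part 1.

In part 2, $\pi$ starts between $y^{a+1}$ and $y^a$, and those paths coincide at time $t_a$. So $\pi$ meets one of them by time $t_a$, and stays between them until it does. Switch to that path and continue as before. Part 3 is the same argument with time reversed. ∎

Take $f(j)=3j/2$ and $c=-2h$. By part 2, if an open path from the origin reaches time $\ell$ and the tents $(0,c),\dots,(b,c)$ are followed, then one reaches time $b\ell$. Therefore
$$\delta_{m+1}\le\delta_m+(b_m+1)\varepsilon_m. \tag{11}$$

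### 6.2 The recursive estimate

**Lemma 7.** If $\delta_{m+1}\le1.1\cdot2^{-17}$, then
$$\varepsilon_{m+1}\le\tfrac12b_m^4\varepsilon_m^2+8b_m\cdot2^{39}N_m^{-15}. \tag{12}$$

*Proof.* Let $f$ be an $(m+1)$-track on $[0,2b\ell]$, extended to $\mathbb Z$ with increments $\frac32$. Let $\mathcal F$ consist of the tents $(i,c)$ with $0\le i\le2b$ and $|c|\le24N\ell$. Then
$$|\mathcal F|=(2b+1)(\tfrac38b+1)\le b^2.$$
A member of $\mathcal F$ is *bad* if it is not followed.

*Step 1: the bad tents lie in one strip.* The *range* of tent $(i,c)$ is the interval
$$I(i,c)=\bigl[f((i-1)\ell)+c-h,\ f((i+1)\ell)+c+h\bigr].$$
Its length is at most $3.5\ell+2h\le3.625\ell$. Whether the tent is followed depends only on the blocks in $((i-1)\ell,(i+1)\ell]$ and the letters in its range.

Call two tents *separated* if their indices $i$ differ by at least 2 and their ranges are disjoint. Separated tents are followed independently. So, outside an event of probability at most $\frac12b^4\varepsilon_m^2$, no two bad tents are separated. In that case one of the following holds for some integer $a$:

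- $(\mathrm T_a)$: every bad tent has index in $\{a+1,a+2,a+3\}$;
- $(\mathrm P_a)$: every bad tent has range inside $[a\ell,(a+16)\ell]$.

Indeed, suppose no $(\mathrm T_a)$ holds. Then two bad tents have indices differing by at least 3, so their ranges meet. The index of any other bad tent differs by at least 2 from one of those two indices, so its range meets one of those two ranges. All the bad ranges therefore lie in an interval of length $4\cdot3.625\ell<15\ell$.

At most $2b+1$ values of $a$ are needed for $(\mathrm T_a)$. The lower endpoints of the ranges in $\mathcal F$ lie in an interval of length $3.5b\ell+48N\ell\le4b\ell$, so at most $4b+2$ values are needed for $(\mathrm P_a)$. This gives a deterministic list of at most $8b$ strips.

*Step 2: every strip has a bridge.* Below, $t$ ranges over the $N$ integers in $[-N/2,N/2)$.

A *bridge* for $(\mathrm T_a)$ is an open path of $6\ell$ steps starting at one of the points
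$$\bigl((a-1)\ell,\ \lfloor f((a-1)\ell)\rfloor+12\ell t\bigr).$$
These $N$ attempts use the same blocks and disjoint sets of letters. Given the blocks they are independent, and each succeeds with probability $s_1$ of that word of $6\ell$ blocks.

For $(\mathrm P_a)$, fix $j_*\in\ell\mathbb Z$ with $|f(j_*)-(a-3)\ell|\le\ell$. A *bridge* is an open path starting at one of the points
$$\bigl(j_*+24\ell t,\ (a-3)\ell\bigr)$$
and ending at position $(a+21)\ell-1$ or $(a+21)\ell$. It has at most $24\ell$ steps, so these attempts use the same letters and disjoint sets of blocks. Given $X$ they are independent, and each succeeds with probability $s_2$ of that word of $24\ell$ letters.

Since $24\ell\le\ell_{m+1}$, (9) and (10) show that a given strip has no bridge with probability at most $2^{39}N^{-15}$.

By a union bound, outside an event whose probability is at most the right side of (12), some strip on the list contains all bad tents and has a bridge $\pi$. It remains to show that $f$ is then followed.

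*Step 3: connecting the bridge.* The initial height of $\pi$ has absolute value at most $\frac74\cdot12N\ell+\ell$. The height changes by less than 1 per step, for at most $24\ell$ steps. So all heights of $\pi$ have absolute value at most $22N\ell$.

Let $(i_1-1)\ell$ be the starting time of $\pi$, and let $(i_2+1)\ell$ be the last multiple of $\ell$ in its time interval. Then $i_1<i_2$. For $r=1,2$, choose $c_r\in2h\mathbb Z$ such that the height of $\pi$ at time $i_r\ell$ lies in $[c_r+h,c_r+3h]$. Then $|c_r|\le24N\ell$. We claim:
$$\text{no tent }(i,c_1)\text{ with }i\le i_1,\text{ and no tent }(i,c_2)\text{ with }i\ge i_2,\text{ is bad.} \tag{13}$$

In case $(\mathrm T_a)$ this holds because $i_1=a$ and $i_2=a+4$. In case $(\mathrm P_a)$,
$$\pi_{i_1\ell}\le(a-1)\ell<a\ell,\qquad \pi_{i_2\ell}\ge(a+21)\ell-1-4\ell>(a+16)\ell .$$
Also $\pi_{i_r\ell}\in I(i_r,c_r)$, and both endpoints of $I(i,c)$ increase with $i$. So none of the tents in (13) has its range inside the strip. This proves the claim.

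If $i_1\ge2b$ or $i_2\le0$, then (13) and Lemma 6(1) give an open path on $[0,2b\ell]$.

Otherwise, start with $\pi$ restricted to $[i_1\ell,i_2\ell]$. If $i_1>0$, extend it back to time 0 by Lemma 6(3) at level $c_1$. If $i_2<2b$, extend it to time $2b\ell$ by Lemma 6(2) at level $c_2$. Restrict the result to $[0,2b\ell]$.

In either case all heights have absolute value at most $24N\ell+5h\le h_{m+1}$. Thus $f$ is followed. ∎

### 6.3 Proof of Theorem 2

Lemmas 3 and 4 give (6) for $m=0$. Suppose (6) holds up to $m$. By Lemma 3 and (11),
$$\delta_{m+1}\le1.03\cdot2^{-17}+\sum_{r\ge0}2^{2r+22}\,2^{-92-8r}\le1.1\cdot2^{-17}.$$
Lemma 7 therefore applies, and gives
$$\begin{aligned}
\varepsilon_{m+1}&\le2^{8m+83}\,2^{-184-16m}+2^{2m+63}\,2^{-165-15m}\\
&=2^{-101-8m}+2^{-102-13m}\le2^{-92-8(m+1)}.
\end{aligned}$$
This proves (6) for all $m$.

By König's lemma, an infinite open path from the origin exists with probability at least $1-1.1\cdot2^{-17}$. By the embedding property in Section 3, $X$ is then 20-seen in $Y$.

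Finally, (6), (9) and (10) give $E[s_2(X_1\dots X_n)^{-15}]\le4$ for every $n$. The embedding property gives
$$s_2(X_1\dots X_n)\le\theta_{20}(X_1\dots X_{n-1}).$$
The right side decreases to $\theta_{20}(X)$, again by König's lemma. Monotone convergence yields $E[\theta_{20}(X)^{-15}]\le4$. ∎
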